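\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\be}{\mathbf e}
\newcommand{\hu}{\hat u}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title{Bounded homogeneous domains with H\"older and Lipschitz boundary}
\author{Claude}
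\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every bounded homogeneous domain in $\C^n$ is biholomorphic to a bounded star-shaped domain whose boundary is the radial graph of a H\"older function on the sphere. More generally, this holds for every Siegel domain over a homogeneous cone. In each dimension $n\ge4$ we also construct a nonsymmetric bounded homogeneous domain which is semialgebraic and has Lipschitz boundary. Thus the rigidity found by Wong, Rosay and Pinchuk fails for Lipschitz boundaries, and a H\"older boundary places no restriction at all on a homogeneous domain.
\end{abstract}

\maketitle

\section{Introduction}

How regular must the boundary of a bounded domain be before a large automorphism group determines the domain? By the theorem of Wong and Rosay, a bounded homogeneous domain with $C^2$ boundary is a ball \cite{W77,R79}. Pinchuk showed that one with piecewise $C^2$ boundary is a product of balls \cite{P82}, and Kodama studied the local form of this statement \cite{K86}.

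For discrete groups there is a parallel theory. A bounded convex domain is symmetric if it has a compact quotient, by Frankel \cite{F89}, or a quotient of finite volume, by Kuai--Liu--Wu \cite{KLW26}. Zimmer obtained the ball from a $C^2$ boundary and finite volume, and from a $C^{1,1}$ boundary and a compact quotient \cite{Z1,Z2}. Pu and Wang \cite{PW26} recently obtained products of balls from a pseudoconvex piecewise $C^2$ boundary and finite K\"ahler--Einstein volume. A bounded semialgebraic domain with a compact quotient is symmetric as well \cite{O26}.

All these results suggest that a large group and a reasonable boundary should force symmetry. The basic test is given by the nonsymmetric homogeneous domains. Cartan showed that there are none for $n\le3$ \cite{C35}, and Piatetski-Shapiro found them for every $n\ge4$ \cite{PS59,PS69}. They are usually presented as unbounded Siegel domains. Bounded realizations were given by Penney \cite{Pe96}, Nomura \cite{N03} and Ishi--Kai \cite{IK10}. These domains are hyperconvex \cite{KO07}, and Kai proved that the Cayley images are convex only in the symmetric case \cite{Kai07}. We know of no earlier result providing a general homogeneous domain with a bounded realization whose boundary is even a topological manifold. Our main result is the following.

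\begin{thm}\label{thm:main}
Every bounded homogeneous domain in $\C^n$ is biholomorphic to a domain
\[
\Omega=\{s\omega:\ \omega\in\C^n,\ |\omega|=1,\ 0\le s<R(\omega)\},
\]
where $R$ is a positive H\"older continuous function on the unit sphere.
\end{thm}

Homogeneity enters only through the shape of the cone of the Siegel realization. We deduce Theorem \ref{thm:main} from a more general statement, whose terms are defined in Section \ref{sec2}.

\begin{thm}\label{thm:siegel}
Let $\cD$ be a Siegel domain of the first or second kind over a triangular cone. Then $\cD$ is biholomorphic to a bounded strongly star-shaped domain with H\"older continuous radial function.
\end{thm}

\begin{rmk}
All homogeneous cones are triangular, and $\cD$ itself need not be homogeneous. In particular, the theorem applies to all the Siegel domains over $\R_+^k$ which occur as models in \cite{K86,PW26}.
\end{rmk}

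For Piatetski-Shapiro's first example and its analogues we obtain a better boundary, by a direct argument which is independent of Theorem \ref{thm:siegel}.

\begin{thm}\label{thm:lip}
For every $n\ge4$ there is a bounded homogeneous domain $\Omega\subset\C^n$ which is not symmetric, is semialgebraic, and is star-shaped with respect to every point of a ball. In particular, $\Omega$ has Lipschitz boundary.
\end{thm}

So Pinchuk's theorem fails for Lipschitz domains in every dimension in which nonsymmetric examples exist, even if ``product of balls'' is weakened to ``symmetric''. We do not know whether every bounded homogeneous domain has a Lipschitz realization, and we do not estimate the H\"older exponent in Theorem \ref{thm:main}.

Theorem \ref{thm:main} also has consequences for function theory.

\begin{cor}\label{cor:approx}
Every bounded homogeneous domain $D$ has a bounded realization $\Omega$ such that $\overline\Omega$ is a polynomially convex topological ball with a basis of neighborhoods biholomorphic to $D$. The polynomials are dense in the Bergman space of $\Omega$.
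\end{cor}

To prove Theorem \ref{thm:siegel} we construct a holomorphic vector field with linear part $-\mathrm{id}$ at a point, whose flow exists for all complex times in a sector, and then we linearize it. In one variable, such flows correspond to the strongly starlike functions of \cite{BK69}; see also \cite{EJ15} for semigroups with time in a sector. The homotheties of the convex domain $\cD$ have the right linear part, but exist only for real time. We correct them by a field built along Vinberg's recursive description of homogeneous cones \cite{V63}. The main device is a Schur complement whose pivot is shifted by a fractional power of itself.

Section \ref{sec2} contains the definitions and the properties of this Schur complement. The theorems are proved in Section \ref{sec3}.

\section{Preliminaries}\label{sec2}

\subsection{Notations}
\begin{enumerate}
\item $|\cdot|$ is the Euclidean norm, $B_r(\zeta)$ is the ball of radius $r$ about $\zeta$, and $\|\cdot\|$ is the operator norm. For $x,y\in\C^m$ we put $x\cdot y=\sum_jx_jy_j$, without conjugation.
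\item $c$ and $C$ are positive constants which may change from line to line. We write $a\asymp b$ when $ca\le b\le Ca$.
\item Powers are principal branches, and $\Sigma_\delta=\{t\in\C\setminus\{0\}:|\arg t|<\delta\}$.
\item A holomorphic vector field on a domain in $\C^n$ is regarded as a map $X$ to $\C^n$. We write $Xq=dq(X)$ and $\dv X=\operatorname{tr}dX$. The field is \emph{forward complete} if all its integral curves exist in the domain for all positive times.
\end{enumerate}

\subsection{Star-shaped domains}
A bounded domain $\Omega\ni0$ is \emph{strongly star-shaped} if there is $\delta>0$ such that $e^{-t}\Omega\subset\Omega$ for all $t\in\Sigma_\delta$. Its \emph{radial function} is $R(\omega)=\sup\{s>0:s\omega\in\Omega\}$, where $|\omega|=1$. Then $\Omega=\{s\omega:0\le s<R(\omega)\}$.

A bounded domain which is star-shaped with respect to every point of a ball has Lipschitz boundary, in the usual sense of local Lipschitz graphs \cite[\S1.1.8]{M11}.

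We will use the following form of the inverse function theorem.

\begin{lemma}\label{lem:inverse}
Let $0<r\le1$, and let $\Phi:B_r(\zeta)\to\C^n$ be holomorphic with $|\Phi|\le L$ and $|\det d\Phi_\zeta|\ge J$. Then the image of $\Phi$ contains the ball of radius $cJ^2r^{2n}$ about $\Phi(\zeta)$, where $c$ depends only on $n$ and $L$.
\end{lemma}
\begin{proof}
On $B_{r/2}(\zeta)$ the Cauchy estimates give $\|d\Phi\|\le C/r$ and $\|d^2\Phi\|\le C/r^2$. The least singular value $\mu$ of $d\Phi_\zeta$ therefore satisfies $cJr^{n-1}\le\mu\le C/r$. On a ball of radius $c\mu r^2$ about $\zeta$ we have $\|d\Phi-d\Phi_\zeta\|\le\mu/2$. By the contraction principle, the image of that ball contains a ball of radius $c\mu^2r^2$ about $\Phi(\zeta)$.
\end{proof}

\subsection{Siegel domains and triangular cones}
By a \emph{cone} we mean an open convex cone $V$ without affine lines in a finite-dimensional real vector space $E$. Let $V^*$ be the set of nonzero linear forms which are nonnegative on $V$, extended complex linearly to $E_\C$. For $\Delta\in E_\C$ and $a\in\overline V$ we write
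\[
\Delta\preceq a\quad\text{if}\quad|\lambda(\Delta)|\le\lambda(a)\ \text{ for all }\lambda\in V^*.
\]
If $a\in V$ is fixed, then $\Delta\preceq C|\Delta|a$ for all $\Delta$.

It is convenient to use real parts in place of imaginary parts. The \emph{tube} over $V$ is $T_V=\{z\in E_\C:\Real z\in V\}$. Let $F:\C^l\times\C^l\to E_\C$ be Hermitian, with $F(v,v)\in\overline V\setminus\{0\}$ for $v\ne0$. The associated \emph{Siegel domain} is
\[
\cD(V,F)=\{(z,v)\in E_\C\times\C^l:\Real z-F(v,v)\in V\}.
\]
It is of the first kind if $l=0$, and of the second kind otherwise.

\begin{thm}[\cite{VGP63}]\label{thm:vgp}
Every bounded homogeneous domain is biholomorphic to a Siegel domain $\cD(V,F)$ whose cone $V$ is homogeneous, that is, whose linear automorphisms act transitively on $V$.
\end{thm}

\begin{defn}
The zero cone in $E=\{0\}$ is \emph{triangular of rank $0$}; for it we put $\be=0$. Let $V'\subset E'$ be triangular of rank $r-1$, with base point $\be'$. Let $m\ge0$, and let $\varphi:\R^m\times\R^m\to E'$ be symmetric and bilinear, with $\varphi(b,b)\in\overline{V'}\setminus\{0\}$ for $b\ne0$. Then
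\begin{equation}\label{eq:cone}
V=\{(y,b,Y)\in\R\times\R^m\times E':\ y>0,\ Y-\varphi(b,b)/y\in V'\}
\end{equation}
is \emph{triangular of rank $r$}, with base point $\be=(1,0,\be')$.
\end{defn}

\begin{thm}[\cite{V63}; see also \cite{TT04}]\label{thm:vinberg}
Every nonzero homogeneous cone is linearly isomorphic to a cone \eqref{eq:cone} in which $V'$ is homogeneous. Hence every homogeneous cone is linearly isomorphic to a triangular one.
\end{thm}

For $a=(y,b,Y)$ and $x\in\R^m$ put $a[x]=Y+2\varphi(b,x)+y\varphi(x,x)$. If $y>0$, then
\begin{equation}\label{eq:square}
a[x]=Y-\frac{\varphi(b,b)}y+\frac{\varphi(b+yx,b+yx)}y.
\end{equation}
Thus $a\in V$ if and only if $y>0$ and $a[x]\in V'$ for all $x$. Adding small multiples of $\be$, we see that $a\in\overline V$ if and only if all the forms
\begin{equation}\label{eq:tests}
a\mapsto y,\qquad a\mapsto\xi(a[x])\quad(\xi\in V'^*,\ x\in\R^m)
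\end{equation}
are nonnegative at $a$. These forms separate points, so $V$ is indeed a cone.

We extend $\varphi$ and $a[x]$ complex bilinearly. For $\xi\in V'^*$ and $p\in\C^m$ put $|p|_\xi^2=\xi\varphi(p,\bar p)$. This defines a seminorm, and $|\xi\varphi(p,p')|\le|p|_\xi|p'|_\xi$.

\begin{lemma}\label{lem:schwarz}
Let $q$ be holomorphic with positive real part on $T_V-\be/2$. If $z\in T_V$ and $\Delta\preceq\Real z+\be$, then $|dq_z(\Delta)|\le4\Real q(z)$.
\end{lemma}
\begin{proof}
The point $z+s\Delta$ lies in $T_V-\be/2$ for $|s|<1/2$. Apply the Schwarz lemma to $s\mapsto q(z+s\Delta)$.
\end{proof}

\subsection{A shifted Schur complement}\label{sec:schur}
Let $V$ be as in \eqref{eq:cone}, write $z=(\tau,u,W)\in E_\C$, and fix $0<\beta\le1/8$. For $\Real\tau>-1/2$ define
\[
q=1+\tau,\qquad h=q^\beta,\qquad\sigma=\tau+h,\qquad\hu=\frac u\sigma,\qquad
S(z)=W-\frac{\varphi(u,u)}\sigma .
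\]
Here $\Real h\ge2^{-\beta}\cos(\beta\pi/2)>1/2$, so $\Real\sigma>0$ and $S$ is holomorphic. When $\Real\tau>0$ we have $\Real h\ge|h|/2\ge1/2$. We also have $|\sigma|\asymp|q|$ there, because $\Real\sigma\ge1/2$ and $\sigma/q\to1$ as $|q|\to\infty$.

Expanding the square shows that, for $x\in\R^m$,
\begin{equation}\label{eq:zx}
z[x]=S(z)+\sigma\varphi(x+\hu,x+\hu)-h\varphi(x,x).
\end{equation}
With primes on $h$ and $\sigma$ denoting $d/d\tau$, the differential of $S$ is
\begin{equation}\label{eq:dS}
dS_z(\Delta)=\Delta_W-2\varphi(\hu,\Delta_u)+\sigma'\Delta_\tau\,\varphi(\hu,\hu).
\end{equation}

\begin{lemma}\label{lem:schur}
The map $S$ sends $T_V$ into $T_{V'}$, and $T_V-\be/2$ into $T_{V'}-\be'/2$. For $z\in T_V$,
\[
1+|z|\le C|q|\,(1+|S(z)|),\qquad dS_z(z)-S(z)\preceq C\Real S(z).
\]
\end{lemma}
\begin{proof}
Write $\hu=\hu_1+i\hu_2$ with $\hu_1,\hu_2$ real, and take $x=-\hu_1$ in \eqref{eq:zx}. This gives
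\[
\Real S=\Real z[x]+(\Real\sigma)\varphi(\hu_2,\hu_2)+(\Real h)\varphi(\hu_1,\hu_1).
\]
If $z+\be/2\in T_V$, then $\Real z[x]+\varphi(\hu_1,\hu_1)/2+\be'/2\in V'$. Since $\Real h>1/2$ and $\Real\sigma>0$, it follows that $\Real S+\be'/2\in V'$. If $z\in T_V$, then $\Real\sigma\ge\Real h$, and we obtain
\begin{equation}\label{eq:positive}
\Real S-(\Real h)\varphi(\hu,\bar\hu)\in V'.
\end{equation}
This proves the first sentence of the lemma.

Applying a form which is positive on $\overline{V'}\setminus\{0\}$ to \eqref{eq:positive}, we get $|\hu|^2\le C|S|$. The bound for $|z|$ follows from $u=\sigma\hu$ and $W=S+\sigma\varphi(\hu,\hu)$. Finally, \eqref{eq:dS} gives $dS_z(z)-S=(\tau h'-h)\varphi(\hu,\hu)$. Since $|\tau h'-h|\le2|h|\le4\Real h$, the last assertion follows from \eqref{eq:positive}.
\end{proof}

\section{The proofs of main theorems}\label{sec3}

We first construct a vector field on the tube. Property (iii) below says that, on the boundary, the field points inward strongly enough to absorb small complex multiples of itself and of the Euler field $z$.

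\begin{proposition}\label{prop:field}
Let $V$ be triangular of rank $r$, and let $0<\varepsilon\le1/4$. There are a holomorphic vector field $X$ on $T_V$, holomorphic functions $q_1,\dots,q_r$ with positive real part on $T_V-\be/2$, and constants $\alpha_j>0$, $c_j>0$, $M_j\ge1$ with the following properties. Put
\[
g_0=1,\qquad g_j=M_jg_{j-1}q_j^{\alpha_j},\qquad g=g_r.
\]
Then, on $T_V$:
\begin{enumerate}[\rm(i)]
\item $\Real q_j>1$ and $|\arg g_j|\le\varepsilon$ for all $j$;
\item $1+|z|\le C|q_1\cdots q_r|$, and $|(dq_j)_z(z)|\le C|q_j|$ for all $j$;
\item for all $\lambda\in V^*$,
\[
|\lambda(X)|+|\lambda(z)|+\lambda(\be)\le C\bigl(\Real\lambda(X)+|g|\Real\lambda(z)\bigr);
\]
\item $Xq_j=-g_jq_j\,(c_j+o(1))$, where $o(1)\to0$ uniformly as $|q_j|\to\infty$;
\item $|\dv X|\le C|g|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $r$. For $r=0$ there is nothing to prove. Let $V$ be given by \eqref{eq:cone}, and set $\alpha=\varepsilon/2$ and $\beta=\alpha/2$. Apply the proposition to $V'$, with $\alpha/4$ in place of $\varepsilon$, and denote the resulting objects by $\tilde X,\tilde q_j,\tilde g_j,\tilde g$. We use the notation of Section \ref{sec:schur}.

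\smallskip
\noindent\emph{Step 1: definition of the field.} For $\Real\tau>0$ put
\[
A=q^{\alpha-1},\qquad B=A\,\frac{h^2+h'\tau^2}{1+h'}.
\]
Since $h'=\beta q^{\beta-1}$ and $\tau=q-1$, we have
\begin{equation}\label{eq:B}
B=\frac{\beta q^{\alpha+\beta}}{1+h'}
+\frac{q^{\alpha+2\beta-1}\bigl(1+\beta q^{-\beta}(q^{-1}-2)\bigr)}{1+h'}.
\end{equation}
Now $\Real q>1$ implies $|h'|\le\beta$ and $|q^{-1}-2|\le2$. Also $|\arg(1+s)|\le\frac\pi2|s|$ for $|s|<1$. So the arguments of the two terms in \eqref{eq:B} are bounded in absolute value by $\frac\pi2(\alpha+2\beta)$ and $\frac\pi2(1-\alpha+\beta)$ respectively. Both bounds are at most $\frac\pi2(1-\frac\alpha2)$. Therefore
\begin{equation}\label{eq:AB}
|\arg A|,\ |\arg B|\le\frac\pi2-\frac{\pi\alpha}4,\qquad|B|\asymp|q|^{\alpha+\beta}.
\end{equation}

For a constant $M\ge1$ to be chosen, define
\begin{gather*}
N=\bigl(B-A\tau^2,\ -A\tau u,\ -A\varphi(u,u)\bigr),\qquad G=M\,\tilde g\circ S,\\
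X=(0,0,\tilde X\circ S)+GN.
\end{gather*}
By \eqref{eq:dS} and the choice of $B$,
\begin{align*}
dS(N)&=\bigl(-A\sigma^2+2A\tau\sigma+(1+h')(B-A\tau^2)\bigr)\varphi(\hu,\hu)\\
&=\bigl((1+h')B-A(h^2+h'\tau^2)\bigr)\varphi(\hu,\hu)=0.
\end{align*}
Hence
\begin{equation}\label{eq:related}
dS(X)=\tilde X\circ S,\qquad dG(N)=0.
\end{equation}
Since $|\arg G|\le\alpha/4$, it follows from \eqref{eq:AB} that
\begin{equation}\label{eq:sector}
\Real(GA)\ge c|GA|,\qquad\Real(GB)\ge c|GB|.
\end{equation}
Until $M$ is fixed, all constants are independent of $M$.

\smallskip
\noindent\emph{Step 2: property {\rm(iii)}.} This property says that
\[
C(\Real X+|g|\Real z)-\Real(s_1X+s_2z)-\be\in\overline V\qquad\text{whenever }|s_1|,|s_2|\le1.
\]
It therefore suffices to check it for the forms \eqref{eq:tests}, with a uniform constant.

Let first $\lambda(z)=\xi(z[x])$. Put
\[
y=\Real\lambda(z)>0,\qquad p=u+\tau x=p_1+ip_2,\qquad\cE=|A|\,|p|_\xi^2+|B|\,|x|_\xi^2,
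\]
with $p_1,p_2$ real. The definition of $N$ gives $N[x]=B\varphi(x,x)-A\varphi(p,p)$, so $|\lambda(N)|\le\cE$. By \eqref{eq:sector} and Young's inequality,
\begin{align*}
\Real\bigl(-GA\,\xi\varphi(p,p)\bigr)
&=\Real(GA)\bigl(|p_2|_\xi^2-|p_1|_\xi^2\bigr)+2\Imag(GA)\,\xi\varphi(p_1,p_2)\\
&\ge c|GA|\,|p|_\xi^2-C|GA|\,|p_1|_\xi^2.
\end{align*}
Applying \eqref{eq:square} to $\Real z$ shows that $|p_1|_\xi^2\le y\Real\tau$. Since $|A|\Real\tau\le|q|^\alpha$, we obtain
\begin{equation}\label{eq:flux}
\Real\lambda(GN)\ge c|G|\cE-C|G|\,|q|^\alpha y.
\end{equation}
Next, $\sigma(x+\hu)=p+hx$. Hence \eqref{eq:zx}, $|\sigma|\asymp|q|$ and \eqref{eq:AB} give
\begin{equation}\label{eq:compare}
|\lambda(z)-\xi(S)|\le C\bigl(|q|^{-1}|p|_\xi^2+|q|^\beta|x|_\xi^2\bigr)\le C\cE.
\end{equation}

Let $\tilde P=\Real\xi(\tilde X(S))+|\tilde g(S)|\Real\xi(S)$. By the induction hypothesis,
\begin{equation}\label{eq:induction}
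|\xi(\tilde X(S))|+|\xi(S)|+\xi(\be')\le C\tilde P.
\end{equation}
We have $|\tilde g(S)|=|G|/M$, and $\Real\xi(S)\le y+C\cE$ by \eqref{eq:compare}. Together with \eqref{eq:flux}, this yields
\[
\Real\lambda(X)\ge\tilde P+(c-C/M)|G|\cE-C_1|G|\,|q|^\alpha y
\]
for some $C_1\ge1$. Fix $M$ so large that $C/M\le c/2$, and put $g=C_1Gq^\alpha$. Then
\[
\Real\lambda(X)+|g|\Real\lambda(z)\ge\tilde P+c|G|\cE.
\]
On the other hand,
\[
|\lambda(X)|\le|\xi(\tilde X(S))|+|G|\cE,\qquad
|\lambda(z)|\le|\xi(S)|+C\cE,
\]
and $\lambda(\be)=\xi(\be')+|x|_\xi^2\le\xi(\be')+C\cE$. Since $|G|\ge1$, property (iii) for this $\lambda$ follows from \eqref{eq:induction}.

Now let $\lambda(z)=\tau$, so that $\lambda(X)=G(B-A\tau^2)$. The computation leading to \eqref{eq:flux} applies with the scalars $(\tau,1)$ in place of $(p,x)$. It gives \eqref{eq:flux} with $y=\Real\tau$ and $\cE=|A||\tau|^2+|B|$. Moreover, $|\lambda(X)|\le|G|\cE$ and $1+|\tau|\le C\cE$. So (iii) holds for this form too, after increasing $C_1$ if necessary.

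\smallskip
\noindent\emph{Step 3: the other properties.} Put $q_j=\tilde q_j\circ S$ for $j<r$, and keep the corresponding constants. Put $q_r=q$, $\alpha_r=\alpha$ and $M_r=C_1M$. Then $g_j=\tilde g_j\circ S$ for $j<r$, and $g_r=g$. By Lemma \ref{lem:schur}, all the $q_j$ have positive real part on $T_V-\be/2$. Property (i) holds because $\alpha/4+\alpha\pi/2\le\varepsilon$.

The first bound in (ii) follows from Lemma \ref{lem:schur} and induction. The second is clear for $j=r$. For $j<r$,
\[
(dq_j)_z(z)=(d\tilde q_j)_S(S)+(d\tilde q_j)_S\bigl(dS_z(z)-S\bigr).
\]
The first term is $O(|q_j|)$ by induction, and the second by Lemmas \ref{lem:schwarz} and \ref{lem:schur}.

For $j<r$, property (iv) follows from \eqref{eq:related}. For $j=r$ it follows from
\[
Xq=G(B-A\tau^2)=-Gq^{1+\alpha}(1+o(1)).
\]
Finally, \eqref{eq:related} gives
\[
\dv X=(\dv\tilde X)\circ S+G\Bigl(\frac d{d\tau}(B-A\tau^2)-mA\tau\Bigr).
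\]
By \eqref{eq:B}, the expression in the last parentheses is $O(|q|^\alpha)$. This proves (v).
\end{proof}

We now combine this field with the homotheties of the Siegel domain.

\begin{lemma}\label{lem:flow}
Let $\cD=\cD(V,F)$ with $V$ triangular, and let $o=(\be,0)$. There are a holomorphic vector field $Z$ on $\cD$ and $\delta>0$ such that $Z(o)=0$, $dZ_o=-\mathrm{id}$, and $e^{i\theta}Z$ is forward complete for $|\theta|\le\delta$. Moreover, if $f_t$ is the flow of $Z$, there is $L>0$ such that for $0<t\le2$ and $\zeta\in f_t(\cD)$,
\begin{equation}\label{eq:bounds}
|\dv Z(\zeta)|\le C/t,\qquad|\zeta|\le Ct^{-L},\qquad B_{ct^L}(\zeta)\subset\cD.
\end{equation}
\end{lemma}

\begin{proof}
Take $X$, $q_j$ and $g$ from Proposition \ref{prop:field} with $\varepsilon=1/4$. Choose a basis $\lambda_i\in V^*$ of the dual of $E$, and define $K:T_V\to E_\C$ by
\[
\lambda_i(K(z))=2\lambda_i(\be)\,\frac{\lambda_i(z)-\lambda_i(\be)}{\lambda_i(z)+\lambda_i(\be)}.
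\]
Then $K$ and $dK$ are bounded, $K(\be)=0$, and $dK_\be=\mathrm{id}$. Put $b=-X(\be)-dX_\be(K)$. Thus $b$ and $db$ are bounded, $b\preceq C\be$, and $X+b$ vanishes to second order at $\be$. For small $\eta>0$ define
\[
Z(z,v)=\bigl(\be-z+\eta(X+b),\ -\gamma v\bigr),\qquad\gamma=1+\eta\,(g-g(\be)).
\]
Clearly $Z(o)=0$ and $dZ_o=-\mathrm{id}$. By (v), $|\dv Z|\le C|g|$.

\smallskip
\noindent\emph{Step 1: the finite part of the boundary.} For $\lambda\in V^*$ put
\[
\rho_\lambda=\lambda\bigl(\Real z-F(v,v)\bigr),\qquad P_\lambda=\Real\lambda(X)+|g|\Real\lambda(z).
\]
Both are positive on $\cD$. Along an integral curve of $e^{i\theta}Z$, with $|\theta|$ small, property (iii) gives
\begin{align*}
\frac d{dt}\Real\lambda(z)\ge{}&(\cos\theta-C\eta)\lambda(\be)-(1+\eta|g|)\Real\lambda(z)\\
&+\bigl(\eta\cos\theta-C(1+\eta)|\theta|\bigr)P_\lambda .
\end{align*}
We also have
\[
\frac d{dt}\lambda F(v,v)=-2\Real(e^{i\theta}\gamma)\,\lambda F(v,v).
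\]
Choose $\eta$ small, and then $\delta\le1/4$ small, so that for $|\theta|\le\delta$ we have $\cos\theta-C\eta\ge1/2$, the coefficient of $P_\lambda$ is nonnegative, and $2\Real(e^{i\theta}\gamma)\ge1+\eta|g|$. The last condition can be met because $|\arg g|\le1/4$. Then
\begin{equation}\label{eq:rho}
\frac d{dt}\rho_\lambda\ge\frac12\lambda(\be)-(1+\eta|g|)\rho_\lambda\qquad(\lambda\in V^*).
\end{equation}

\smallskip
\noindent\emph{Step 2: no escape to infinity.} By (ii), Lemma \ref{lem:schwarz} and (iv),
\begin{equation}\label{eq:Zq}
\frac{Zq_j}{q_j}=\eta\frac{Xq_j}{q_j}+O(1)=-\eta g_j\,(c_j+o(1))+O(1).
\end{equation}
Fix $R_0$ so that the term $o(1)$ has modulus at most $c_j/4$ when $|q_j|\ge R_0$. Since $|\arg(e^{i\theta}g_j)|\le1/2$, we get $\frac d{dt}\log|q_j|\le C$ along the curve whenever $|q_j|\ge R_0$.

Thus the $q_j$ are bounded on every finite time interval. Hence so are $g$ and, by (ii), $z$. So is $v$, because $\Real z-F(v,v)\in V$. By \eqref{eq:rho}, the curve stays in a compact subset of $\cD$ during that interval. Therefore $e^{i\theta}Z$ is forward complete for $|\theta|\le\delta$.

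\smallskip
\noindent\emph{Step 3: the estimates.} By Step 2, the solution $t\mapsto f_t(\zeta_0)$ of the complex differential equation defined by $Z$ continues along every ray of $\Sigma_\delta$. It therefore defines a holomorphic map $\Sigma_\delta\to\cD$. For real $t>0$, apply the Schwarz lemma to $q_j(f_s(\zeta_0))$ on the disc $|s-t|<t\sin\delta$. This gives
\[
|Zq_j|\le C|q_j|/t\qquad\text{on }f_t(\cD).
\]
Let $0<t\le2$. At a point of $f_t(\cD)$ where $|q_j|\ge R_0$, equation \eqref{eq:Zq} now gives $|g_j|\le C/t$. At a point where $|q_j|<R_0$, we have $|g_j|\le C|g_{j-1}|$. By induction on $j$,
\begin{equation}\label{eq:g}
|q_j|^{\alpha_j}\le|g_j|\le C/t\qquad\text{on }f_t(\cD).
\end{equation}
The first bound in \eqref{eq:bounds} follows. So does the second, by (ii) and $|v|^2\le C|z|$.

Integrating \eqref{eq:rho} over $[t/2,t]$ and using \eqref{eq:g}, we find that $\rho_\lambda\ge ct\lambda(\be)$ on $f_t(\cD)$ for all $\lambda$. Moving $(z,v)$ by a distance $d\le1$ changes $\rho_\lambda$ by at most $C(1+|v|)d\,\lambda(\be)$. This proves the third bound, after increasing $L$.
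\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:siegel}]
Let $n=\dim\cD$, and let $Z$ and $f_t$ be as in Lemma \ref{lem:flow}. By \eqref{eq:bounds}, $f_1(\cD)$ is relatively compact in $\cD$. The Earle--Hamilton theorem \cite{EH70}, applied to a bounded subdomain containing its closure, shows that the iterates of $f_1$ converge to the fixed point $o$.

All eigenvalues of $dZ_o$ equal $-1$, so they lie in the Poincar\'e domain and have no resonances. By Poincar\'e's linearization theorem \cite[Chapter 5]{A88}, there is a local biholomorphism $\Phi$ at $o$ with $\Phi(o)=0$ and $d\Phi(Z)=-\Phi$. We extend it to $\cD$ by the formula $\Phi(\zeta)=e^t\Phi(f_t(\zeta))$, with $t$ large. The extension is injective, because each $f_t$ is. It satisfies
\[
\Phi\circ f_t=e^{-t}\Phi\qquad(t\in\Sigma_\delta).
\]
In particular $\Phi=e\,\Phi\circ f_1$ is bounded. Hence $\Omega=\Phi(\cD)$ is a bounded strongly star-shaped domain.

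It remains to estimate the radial function. Let $0<t\le1$ and $\zeta\in f_t(\cD)$. By Liouville's formula,
\[
\det d\Phi_\zeta=e^n\det d\Phi_{f_1(\zeta)}\cdot\exp\int_0^1\dv Z(f_s(\zeta))\,ds.
\]
The point $f_1(\zeta)$ lies in a fixed compact set, and $|\dv Z(f_s(\zeta))|\le C/(t+s)$ by \eqref{eq:bounds}. Therefore $|\det d\Phi_\zeta|\ge ct^C$. Applying Lemma \ref{lem:inverse} on $B_{ct^L}(\zeta)$, we obtain $L_1\ge1$ such that
\[
e^{-t}\Omega+B_{ct^{L_1}}(0)\subset\Omega\qquad(0<t\le1).
\]
The function $R$ is bounded above and below by positive constants. Thus, after decreasing $c$, the inequality $|\omega-\omega'|\le ct^{L_1}$ implies $R(\omega')\ge e^{-t}R(\omega)$. Exchanging $\omega$ and $\omega'$, we conclude that
\[
|\log R(\omega)-\log R(\omega')|\le C|\omega-\omega'|^{1/L_1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:vgp} and \ref{thm:vinberg}, the domain is biholomorphic to a Siegel domain over a triangular cone. Apply Theorem \ref{thm:siegel}.
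\end{proof}

We turn to Theorem \ref{thm:lip}. Let $\cT$ be a complex linear subspace of the space $\Sym(m,\C)$ of symmetric matrices. For $T\in\cT$ with $\|T\|<1$ and $u\in\C^m$, put
\[
Q_T(u)=\max_{x\in\C^m}\bigl(\Real(2x\cdot u+x\cdot Tx)-|x|^2\bigr).
\]
The function being maximized is strictly concave. Its maximum is attained at the solution of $\bar x=u+Tx$, and
\begin{equation}\label{eq:Q}
Q_T(u)=\Real(x\cdot u)\ge|u|^2/2.
\end{equation}
The inequality follows by testing with $\bar u/2$. Consider the domain
\[
\cD_\cT=\{(T,u,w)\in\cT\times\C^m\times\C:\ \|T\|<1,\ \Real w>1+Q_T(u)\}.
\]
It is a linear slice of a partial Cayley transform of the Siegel upper half-space; compare \cite{PS69}.

\begin{thm}\label{thm:slice}
The map
\[
\Psi(T,u,w)=\bigl(w^{-1/2}T,\ w^{-1}u,\ w^{-1/2}\bigr)
\]
is a biholomorphism from $\cD_\cT$ onto a bounded semialgebraic domain $\Omega$, which is star-shaped with respect to every point of a ball.
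\end{thm}

\begin{proof}
Write $s=w^{-1/2}$. On the set where $s\in\Sigma_{\pi/4}$, the map $\Psi$ has the rational inverse
\[
(T_1,u_1,s)\longmapsto(T_1/s,\ u_1/s^2,\ 1/s^2).
\]
So $\Psi$ is injective and $\Omega$ is semialgebraic. By \eqref{eq:Q} we have $|w|>1$ and $|u|^2<2|w|$ on $\cD_\cT$, so $\Omega$ is bounded.

Let $s_0=1/20$. Then $(0,0,s_0)\in\Omega$. Choose $0<\varepsilon\le s_0/1000$ so small that all points
\[
P_0=(d_1,d_2,s_0+d_0),\qquad\|d_1\|,|d_2|,|d_0|<\varepsilon,
\]
lie in $\Omega$. Given $P\in\Omega$, we show that $P(t)=P_0+e^{-t}(P-P_0)$ lies in $\Omega$ for all $t\ge0$.

The last coordinate $s$ of $P(t)$ stays in the convex sector $\Sigma_{\pi/4}$. Hence the inverse above defines a curve $(T,u,w)$ for all $t\ge0$. With $\kappa=(s_0+d_0)/s$, this curve satisfies
\begin{equation}\label{eq:motion}
\dot T=\frac{d_1}s-\kappa T,\qquad
\dot u=\frac{d_2}{s^2}-(2\kappa-1)u,\qquad
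\dot w=-2(\kappa-1)w.
\end{equation}
Suppose that there is a first time $t_0$ at which it leaves $\cD_\cT$. We evaluate everything at $t_0$.

If $\|T\|=1$, the Takagi factorization provides a unit vector $x$ with $x\cdot Tx=1$. Then
\[
\Real(x\cdot\dot Tx)\le\frac{2\varepsilon-s_0/\sqrt2}{|s|}<0.
\]
This is impossible, because $\Real(x\cdot Tx)<1$ before $t_0$.

Thus $\|T\|<1$ and $\Real w=1+Q_T(u)$. Fix the vector $x$ with $\bar x=u+Tx$ at time $t_0$, and consider
\[
H(t)=1+\Real(2x\cdot u+x\cdot Tx-w)-|x|^2.
\]
This function is negative before $t_0$ and vanishes at $t_0$. Hence $\dot H\ge0$ at $t_0$. Put
\[
a=x\cdot u,\qquad\nu=|x|^2,\qquad a_1=\Real a=\Real w-1\ge0.
\]
Then $x\cdot Tx=\nu-a$, so $|a-\nu|\le\nu$. It follows that $|a|\le2\nu$ and $(\Imag a)^2\le2\nu a_1$. From \eqref{eq:motion},
\begin{equation}\label{eq:Hdot}
\dot H=\Real\bigl(\kappa(2w-3a-\nu)\bigr)-2+\Real\Bigl(\frac{2x\cdot d_2}{s^2}+\frac{x\cdot d_1x}s\Bigr).
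\end{equation}
The terms containing $d_0,d_1,d_2$ contribute at most $9\varepsilon|w|^{1/2}(\nu+|w|)$ in total.

Let $\theta=\arg w$ and $k=|\tan(\theta/2)|<1$. Then $1/s=|w|^{1/2}e^{i\theta/2}$, and
\[
|\Imag w|\ge2ka_1,\qquad a_1+k|\Imag w|=|w|-1.
\]
By the arithmetic--geometric mean inequality,
\[
3k|\Imag a|\le3k\sqrt{2\nu a_1}\le\tfrac{15}{16}\nu+\tfrac{24}5k^2a_1.
\]
We also have $2k|\Imag w|\ge\frac{39}{10}k^2a_1+\frac1{20}k|\Imag w|$. Therefore
\begin{align*}
\frac{\Real\bigl(e^{i\theta/2}(2w-3a-\nu)\bigr)}{\cos(\theta/2)}
&\le2-a_1-\nu-2k|\Imag w|+3k|\Imag a|\\
&\le2-\frac\nu{16}-\frac{a_1}{10}-\frac{k|\Imag w|}{20}\\
&\le3-\frac{\nu+|w|}{20}.
\end{align*}
Since $1/\sqrt2\le\cos(\theta/2)\le1$ and $9\varepsilon\le9s_0/1000$, equation \eqref{eq:Hdot} gives
\[
\dot H\le\frac{|w|^{1/2}}{20}\Bigl(3-\frac{\nu+|w|}{50}\Bigr)-2.
\]
The right side is negative if $|w|\ge150$. Otherwise it is at most $3\sqrt{150}/20-2<0$. This contradicts $\dot H\ge0$.
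\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Choose $m_1,m_2\ge1$ with $m_1+m_2+2=n$. Let $\cS_{m_1,m_2}$ be the set of all $(\tau,z,v,W)\in\C\times\C^{m_1}\times\C^{m_2}\times\C$ such that
\[
\Real\tau>0,\qquad\Real W>\frac{|\Real z|^2}{\Real\tau}+|v|^2.
\]
This is a Siegel domain over a Lorentz cone. It is preserved by the linear maps
\begin{align*}
(\tau,z,v,W)&\mapsto(a^2\tau,\ abz,\ bv,\ b^2W)&&(a,b>0),\\
(\tau,z,v,W)&\mapsto(\tau,\ z+\tau x,\ v,\ W+2x\cdot z+\tau\,x\cdot x)&&(x\in\R^{m_1}),
\end{align*}
which generate a group acting transitively on the cone. Together with the usual Heisenberg translations of a Siegel domain, they make $\cS_{m_1,m_2}$ homogeneous.

The domain $\cS_{1,1}$ is Piatetski-Shapiro's four-dimensional nonsymmetric domain \cite{PS59,PS69}. It is the fixed point set of the involution of $\cS_{m_1,m_2}$ which changes the signs of all but the first coordinates of $z$ and of $v$. A connected fixed point set of an automorphism of a bounded symmetric domain is a totally geodesic complex submanifold, hence is symmetric. Thus $\cS_{m_1,m_2}$ is not symmetric.

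Let $\cT$ be the line spanned by $\operatorname{diag}(I_{m_1},0_{m_2})$. For $T=t\operatorname{diag}(I_{m_1},0_{m_2})$ and $u=(u_1,v)$, solving $\bar x=u+Tx$ in \eqref{eq:Q} gives
\[
Q_T(u)=\frac{|u_1|^2+\Real(\bar t\,u_1\cdot u_1)}{1-|t|^2}+|v|^2.
\]
Substitute
\[
t=\frac{1-\tau}{1+\tau},\qquad u_1=\frac{\sqrt2\,z}{1+\tau},\qquad w=1+W-\frac{z\cdot z}{1+\tau}.
\]
Using $1-|t|^2=4\Real\tau/|1+\tau|^2$ and $(1-\bar\tau)/(1+\tau)=1-2\Real\tau/(1+\tau)$, we obtain
\[
Q_T(u)=\frac{|\Real z|^2}{\Real\tau}-\Real\frac{z\cdot z}{1+\tau}+|v|^2.
\]
So the substitution is a biholomorphism from $\cS_{m_1,m_2}$ onto $\cD_\cT$. Theorem \ref{thm:slice} now provides the required domain.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:approx}]
Take $\Omega$ from Theorem \ref{thm:main}. Since $R$ is continuous, $s\omega\mapsto sR(\omega)\omega$ is a homeomorphism from the closed unit ball onto $\overline\Omega$. For the same reason, the domains $a\Omega$ with $a>1$ form a basis of neighborhoods of $\overline\Omega$.

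Each $a\Omega$ is biholomorphic to $D$, and so is pseudoconvex. It is Runge because it is star-shaped \cite{EK88}. Hence the polynomial hull of $\overline\Omega$ lies in every $a\Omega$, and therefore equals $\overline\Omega$.

Finally, let $f$ be holomorphic and square integrable on $\Omega$. The functions $f(\,\cdot\,/a)$ converge to $f$ in $L^2(\Omega)$ as $a\downarrow1$. Each of them is holomorphic on $a\Omega$, so it is a uniform limit of polynomials on $\overline\Omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A88} V.~I. Arnold, \emph{Geometrical methods in the theory of ordinary differential equations}, 2nd ed., Springer, 1988.

\bibitem{BK69} D.~A. Brannan and W.~E. Kirwan, \emph{On some classes of bounded univalent functions}, J. London Math. Soc. (2) \textbf{1} (1969), 431--443.

\bibitem{C35} \'E.~Cartan, \emph{Sur les domaines born\'es homog\`enes de l'espace de $n$ variables complexes}, Abh. Math. Sem. Univ. Hamburg \textbf{11} (1935), 116--162.

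\bibitem{EH70} C.~J. Earle and R.~S. Hamilton, \emph{A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{16} (1970), 61--65.

\bibitem{EJ15} M.~Elin and F.~Jacobzon, \emph{Analyticity of semigroups on the right half-plane}, arXiv:1511.04734.

\bibitem{EK88} A.~El Kasimi, \emph{Approximation polyn\^omiale dans les domaines \'etoil\'es de $\C^n$}, Complex Variables Theory Appl. \textbf{9} (1988), 179--182.

\bibitem{F89} S.~Frankel, \emph{Complex geometry of convex domains that cover varieties}, Acta Math. \textbf{163} (1989), 109--149.

\bibitem{IK10} H.~Ishi and C.~Kai, \emph{The representative domain of a homogeneous bounded domain}, Kyushu J. Math. \textbf{64} (2010), 35--47.

\bibitem{Kai07} C.~Kai, \emph{A characterization of symmetric Siegel domains by convexity of Cayley transform images}, Tohoku Math. J. \textbf{59} (2007), 101--118.

\bibitem{KO07} C.~Kai and T.~Ohsawa, \emph{A note on the Bergman metric of bounded homogeneous domains}, Nagoya Math. J. \textbf{186} (2007), 157--163.

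\bibitem{K86} A.~Kodama, \emph{On the structure of a bounded domain with a special boundary point}, Osaka J. Math. \textbf{23} (1986), 271--298.

\bibitem{KLW26} Kuai, Liu and Wu, preprint on finite volume quotients of bounded convex domains, 2026, as cited in \cite{PW26}.

\bibitem{M11} V.~Maz'ya, \emph{Sobolev spaces}, 2nd ed., Springer, 2011.

\bibitem{N03} T.~Nomura, \emph{Family of Cayley transforms of a homogeneous Siegel domain parametrized by admissible linear forms}, Differential Geom. Appl. \textbf{18} (2003), 55--78.

\bibitem{O26} OpenAI, \emph{Symmetry of semialgebraic bounded domains with compact quotient}, preprint, 2026, github.com/openai/math.

\bibitem{Pe96} R.~Penney, \emph{The Harish-Chandra realization for non-symmetric domains in $\C^n$}, Topics in geometry, Birkh\"auser, 1996, 295--313.

\bibitem{PS59} I.~I. Piatetski-Shapiro, \emph{On a problem proposed by E.~Cartan}, Dokl. Akad. Nauk SSSR \textbf{124} (1959), 272--273.

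\bibitem{PS69} I.~I. Piatetski-Shapiro, \emph{Automorphic functions and the geometry of classical domains}, Gordon and Breach, 1969.

\bibitem{P82} S.~I. Pinchuk, \emph{Homogeneous domains with piecewise-smooth boundaries}, Mat. Zametki \textbf{32} (1982), 729--735.

\bibitem{PW26} X.~Pu and L.~Wang, \emph{Finite volume quotients of bounded domains with piecewise smooth boundary}, arXiv:2610.19807.

\bibitem{R79} J.-P. Rosay, \emph{Sur une caract\'erisation de la boule parmi les domaines de $\C^n$ par son groupe d'automorphismes}, Ann. Inst. Fourier \textbf{29} (1979), 91--97.

\bibitem{TT04} V.~A. Truong and L.~Tun\c cel, \emph{Geometry of homogeneous convex cones, duality mapping, and optimal self-concordant barriers}, Math. Program. \textbf{100} (2004), 295--316.

\bibitem{V63} \`E.~B. Vinberg, \emph{The theory of convex homogeneous cones}, Trudy Moskov. Mat. Ob\v s\v c. \textbf{12} (1963), 303--358.

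\bibitem{VGP63} \`E.~B. Vinberg, S.~G. Gindikin and I.~I. Piatetski-Shapiro, \emph{Classification and canonical realization of complex bounded homogeneous domains}, Trudy Moskov. Mat. Ob\v s\v c. \textbf{12} (1963), 359--388.

\bibitem{W77} B.~Wong, \emph{Characterization of the unit ball in $\C^n$ by its automorphism group}, Invent. Math. \textbf{41} (1977), 253--257.

\bibitem{Z1} A.~Zimmer, \emph{Smoothly bounded domains covering finite volume manifolds}, arXiv:1802.01178.

\bibitem{Z2} A.~Zimmer, \emph{Smoothly bounded domains covering compact manifolds}, arXiv:1910.05288.

\end{thebibliography}
\end{document}
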